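\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\MOS}{\textup{Min Ones SAT}\ensuremath{(\Gamma)}}
\newcommand{\collapse}{\ensuremath{\mathrm{NP}\subseteq\mathrm{coNP/poly}}}
\DeclareMathOperator{\cl}{cl}

\title{Preprocessing of Min Ones Problems:\\ A Short Proof of the Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The problem \MOS{} asks whether a formula over a finite Boolean constraint language~$\Gamma$ can be satisfied with at most~$k$ true variables. Kratsch and Wahlstr\"om proved that it has a polynomial kernelization if it is in~P or if~$\Gamma$ is \emph{mergeable}, and that otherwise it has none unless \collapse. We give a short proof of both halves of this dichotomy. The kernel is obtained by partitioning the constraints once and computing reachable sets in a digraph. It has~$O(k^d)$ variables, where~$d$ is the largest arity in~$\Gamma$, which improves the original bound of~$O(k^{d+1})$. The lower bound is a single composition that works for all hard languages, with no case analysis. The only results used without proof are the NP-hardness of \textsc{Exact Cover by 3-Sets} and the general theorem on cross-compositions.
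\end{abstract}

\section{Introduction}\label{section:introduction}

The effect of preprocessing on a hard problem can be measured against a parameter~$k$ of the input, such as the size of the solution sought. A \emph{polynomial kernelization} is a polynomial-time algorithm that turns each instance into an equivalent instance of the same problem whose size and parameter are polynomial in~$k$. Since the work of Bodlaender et al.~\cite{BDFH} and of Fortnow and Santhanam~\cite{FS}, such algorithms can be ruled out under the assumption $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. One can therefore ask exactly which members of a family of problems have polynomial kernels.

Kratsch and Wahlstr\"om~\cite{KW} answered this for the constraint satisfaction problems \MOS, a family that includes \textsc{Vertex Cover} and $d$-\textsc{Hitting Set}. Outside the polynomial-time cases, the answer depends on a closure property of relations that they named \emph{mergeability}. The property is easy to state, but the proof of the dichotomy is technical on both sides. The purpose of this paper is to give a simpler one.

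\vskip4pt
\noindent\textbf{Related work}\hskip8pt
The closest earlier work is the original proof~\cite{KW}; we know of no later simplification of it. Its kernelization repeatedly finds a sunflower, in the sense of Erd\H{o}s and Rado~\cite{ER}, and replaces the constraints involved by implications and by new relations, called zero-closures. To continue the process, one has to prove that the new relations are again mergeable. To measure progress, one counts so-called non-zero-closed cores.

The lower bound in~\cite{KW} uses binary selection trees, which go back to~\cite{KWedge}. It constructs equality and two kinds of tree nodes, treats dual Horn relations separately, and distinguishes six cases for the other relations. It then reduces from \textsc{Exact Hitting Set}, for which it proves a separate lower bound through an auxiliary problem. NP-hardness is taken from the classification of Khanna et al.~\cite{KSTW}.

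Kratsch, Marx, and Wahlstr\"om~\cite{KMW} later classified the Max Ones and Exact Ones problems. Bodlaender, Jansen, and Kratsch~\cite{BJK} recast the general lower bound method as cross-composition, which is the form we use.

\vskip4pt
\noindent\textbf{Our work}\hskip8pt
We prove the dichotomy in the following form. The terms are defined in Sections~\ref{section:preliminaries} and~\ref{section:mergeability}.

\begin{theorem}\label{th:main}
Let~$\Gamma$ be a finite set of nonempty Boolean relations of arity at most~$d$.
\begin{enumerate}
\item[(a)] If~$\Gamma$ is zero-valid or Horn, then \MOS{} is in~$\mathrm{P}$.
\item[(b)] If~$\Gamma$ is mergeable, then \MOS{} has a polynomial kernelization with~$O(k^d)$ variables.
\item[(c)] In all other cases, \MOS{} is $\mathrm{NP}$-complete and has no polynomial kernelization unless \collapse.
\end{enumerate}
\end{theorem}

This contains the dichotomy of~\cite{KW}: a problem in~P has a kernel of constant size, and a non-mergeable language whose problem is not in~P falls under~(c). Excluding empty relations loses nothing, since they are mergeable and an instance that uses one can be rejected at once.

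Several ideas are taken from~\cite{KW}: sunflower restrictions and the implications they satisfy, discarding variables that imply too many others, the simulation of the constant~$0$, and selection trees with five-variable nodes. The simplification has two sources.

In the kernelization, \emph{no constraint is replaced by a new relation}. One run of the Erd\H{o}s--Rado recursion assigns a core to every constraint. A short lemma on unions and intersections then shows that implications determine which further variables must be kept. Zero-closures, their mergeability, and the progress measure are not needed.

In the lower bound, \emph{the weight budget does the work of the case analysis}. We never implement equality or disequality. A disjunction of two variables, repeated often enough, acts as a disequality under a tight budget. One kind of tree node then serves for every language, and we compose directly into \MOS.

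\vskip4pt
\noindent\textbf{Structure of the paper}\hskip8pt
Section~\ref{section:preliminaries} fixes notation and proves part~(a). Section~\ref{section:mergeability} contains what we need about mergeable relations. Parts~(b) and~(c) are proved in Sections~\ref{section:upper} and~\ref{section:lower}, which are independent of each other. Section~\ref{section:conclusion} has some closing remarks.

\section{Boolean Constraint Satisfaction Problems}\label{section:preliminaries}

We write $[r]=\{1,\dots,r\}$ and identify a tuple in~$\{0,1\}^r$ with the set of positions where it is~$1$. A \emph{relation} of arity~$r\geq1$ is thus a family~$R$ of subsets of~$[r]$. It is \emph{zero-valid} if $\emptyset\in R$, and \emph{Horn} if it is closed under pairwise intersection. A \emph{constraint language}~$\Gamma$ is a finite set of nonempty relations, and it has a property if all its relations do.

A \emph{constraint}~$R(\bar x)$ consists of a relation and a tuple $\bar x=(x_1,\dots,x_r)$ of variables, which need not be distinct. A \emph{formula} over~$\Gamma$ is a conjunction of constraints with relations from~$\Gamma$. We identify an assignment with its set~$S$ of true variables, call~$|S|$ its \emph{weight}, and put
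\[
S[\bar x]=\{i\in[r] : x_i\in S\}.
\]
The set~$S$ is a \emph{solution} of a formula if $S[\bar x]\in R$ for each of its constraints~$R(\bar x)$. For fixed~$\Gamma$, the problem \MOS{} is the following.
\begin{quotation}
\noindent\textbf{Input:} A formula~$\F$ over~$\Gamma$ and an integer~$k\geq0$.

\noindent\textbf{Parameter:} $k$.

\noindent\textbf{Task:} Determine whether~$\F$ has a solution~$S$ with $|S|\leq k$.
\end{quotation}

Part~(a) of Theorem~\ref{th:main} is well known (see~\cite{KSTW}). We include the argument.

\begin{proposition}\label{prop:easy}
If~$\Gamma$ is zero-valid or Horn, then \MOS{} is in~$\mathrm{P}$.
\end{proposition}

\begin{proof}
If~$\Gamma$ is zero-valid, then~$\emptyset$ is a solution. If~$\Gamma$ is Horn, start with $S=\emptyset$. While some constraint~$R(\bar x)$ is violated, let~$\mu$ be the intersection of all members of~$R$ that contain~$S[\bar x]$, rejecting if there are none, and add $\{x_i : i\in\mu\}$ to~$S$. Each step enlarges~$S$, because $\mu\in R$ and $S[\bar x]\notin R$. Every solution contains~$S$ throughout. So we either reject correctly or reach the least solution.
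\end{proof}

Both halves of the proof use the constant~$0$ as an argument of constraints. It is removed by the following device from~\cite{KW}.

\begin{lemma}\label{lm:zero}
Let~$(\F,k)$ be an instance in which the constant~$0$ may occur in place of variables. In time polynomial in $|\F|+k$, one can compute an equivalent instance~$(\F',k)$ without constants that has at most~$k+1$ additional variables.
\end{lemma}

\begin{proof}
Take new variables $z_0,\dots,z_k$. Let~$\F_\ell$ be~$\F$ with~$z_\ell$ in place of~$0$, and let $\F'=\F_0\land\dots\land\F_k$. A solution of~$\F$ is a solution of~$\F'$ with all~$z_\ell$ false. A solution of~$\F'$ of weight at most~$k$ leaves some~$z_\ell$ false, and therefore satisfies~$\F$.
\end{proof}

\section{Mergeability}\label{section:mergeability}

\begin{definition}[\cite{KW}]
A relation~$R$ is \emph{mergeable} if $\alpha\cap(\beta\cup\gamma)\in R$ for all $\alpha,\beta,\gamma,\delta\in R$ with
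\begin{equation}\label{eq:merge}
\alpha\cap\delta\subseteq\beta\subseteq\alpha
\qquad\text{and}\qquad
\beta\cap\gamma\subseteq\delta\subseteq\gamma.
\end{equation}
\end{definition}

For a relation~$R$ of arity~$r$ and a set $C\subseteq[r]$, let
\[
R_C=\{\alpha\in R : \alpha\cap C\in R\}.
\]
This is the sunflower restriction of~\cite{KW}, where the following reformulation is also observed.

\begin{proposition}\label{prop:core}
A relation~$R$ is mergeable if and only if $\alpha\cap(C\cup\gamma)\in R$ for all $C\subseteq[r]$ and all $\alpha,\gamma\in R_C$.
\end{proposition}

\begin{proof}
If $\alpha,\gamma\in R_C$, then $\beta=\alpha\cap C$ and $\delta=\gamma\cap C$ lie in~$R$ and satisfy~\eqref{eq:merge}. Conversely, if $\alpha,\beta,\gamma,\delta\in R$ satisfy~\eqref{eq:merge}, then $C=\beta\cup\delta$ gives $\alpha\cap C=\beta$ and $\gamma\cap C=\delta$, so $\alpha,\gamma\in R_C$. In both situations, $\alpha\cap(\beta\cup\gamma)=\alpha\cap(C\cup\gamma)$.
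\end{proof}

For positions $i,j\notin C$, say that~$i$ \emph{implies}~$j$ in~$R_C$ if every member of~$R_C$ that contains~$i$ also contains~$j$. The next lemma is all that the kernelization needs to know about mergeability. It is close in content to Lemma~3 of~\cite{KW}, and takes the place of Lemmas~1, 3, and~4 there.

\begin{lemma}\label{lm:cut}
Let~$R$ be mergeable and let $C\subseteq D\subseteq[r]$. Suppose that in~$R_C$ no position of $D\setminus C$ implies a position outside~$D$. Then $\alpha\cap D\in R$ for every $\alpha\in R_C$.
\end{lemma}

\begin{proof}
Call a set~$E$ with $C\subseteq E\subseteq[r]$ \emph{safe} if $\alpha\cap E\in R$ for all $\alpha\in R_C$, that is, if $R_C\subseteq R_E$. The sets~$C$ and~$[r]$ are safe, and we have two ways to form further safe sets.
\begin{enumerate}
\item If~$E$ is safe and $\gamma\in R_C$, then $E\cup\gamma$ is safe. Indeed, for $\alpha\in R_C$ we have $\alpha,\gamma\in R_E$, and Proposition~\ref{prop:core} gives $\alpha\cap(E\cup\gamma)\in R$.
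\item If~$E$ and~$E'$ are safe, then so is $E\cap E'$. Indeed, for $\alpha\in R_C$ the tuple $\alpha\cap E$ lies in~$R$ and agrees with~$\alpha$ on~$C$. Hence it lies in~$R_C$, and so $(\alpha\cap E)\cap E'\in R$.
\end{enumerate}
For each position $j\notin D$, the set
\[
E_j=C\cup\bigcup\{\gamma\in R_C : j\notin\gamma\}
\]
is safe by the first rule, and it omits~$j$. It contains~$D$, because no $i\in D\setminus C$ implies~$j$. Thus $D=[r]\cap\bigcap_{j\notin D}E_j$, which is safe by the second rule.
\end{proof}

\section{Kernelization}\label{section:upper}

We begin by sorting the constraints into few groups. A \emph{group} is a set~$G$ of $r$-tuples of variables, together with a \emph{core} $C\subsetneq[r]$ of positions on which all tuples of~$G$ agree. The variables in these positions are the \emph{core variables}. The \emph{petal} of $\bar x\in G$ is the nonempty set $\{x_i : i\notin C\}$. The following lemma is the recursion from the proof of the Sunflower Lemma~\cite{ER}, followed along all of its branches.

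\begin{lemma}\label{lm:groups}
Let $k\geq1$. Any set of $r$-tuples of variables can be partitioned in polynomial time into at most $(kr^2)^{r-1}$ groups, such that every group with $|C|<r-1$ contains~$k+1$ tuples with pairwise disjoint petals.
\end{lemma}

\begin{proof}
Start with a single group with empty core. To process a group~$G$ with $|C|<r-1$, greedily pick a maximal collection of its tuples with pairwise disjoint petals. If more than~$k$ tuples are picked, keep~$G$. Otherwise, the union~$U$ of their petals has at most~$kr$ variables and meets every petal of~$G$. For each $\bar x\in G$, choose a position $i\notin C$ with $x_i\in U$. Split~$G$ according to the pair~$(i,x_i)$, give the corresponding part the core $C\cup\{i\}$, and process the parts recursively. A split creates at most~$kr^2$ parts, and the recursion has depth at most~$r-1$.
\end{proof}

Next we find a small set of variables outside which everything can be set to false.

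\begin{theorem}\label{th:support}
Let~$\Gamma$ be mergeable, with arities at most~$d$. Given a formula~$\F$ over~$\Gamma$ and~$k\geq1$, one can compute in polynomial time a set~$W$ of~$O(k^d)$ variables such that $S\cap W$ is a solution whenever~$S$ is a solution of weight at most~$k$.
\end{theorem}

\begin{proof}
For each $R\in\Gamma$, apply Lemma~\ref{lm:groups} to the tuples~$\bar x$ for which~$R(\bar x)$ occurs in~$\F$. When we discuss a group, $R$, $r$, and~$C$ denote its relation, arity, and core.

Define a digraph on the variables as follows. For every tuple~$\bar x$ of every group, and all distinct $i,j\notin C$ such that~$i$ implies~$j$ in~$R_C$, add an arc from~$x_i$ to~$x_j$. Only groups with $|C|<r-1$ can contribute arcs. Let~$\cl(Y)$ be the set of variables reachable from a set~$Y$, including~$Y$ itself.

Each group provides at most~$d$ sets that we call \emph{seeds}: the singleton of each core variable and, if $|C|=r-1$, the union of all its petals. Put
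\[
W=\bigcup\{\cl(Y) : Y\text{ is a seed and }|\cl(Y)|\leq k\}.
\]
There are~$O(k^{d-1})$ seeds, so $|W|=O(k^d)$. By construction, no arc leaves~$W$.

Let~$S$ be a solution with $|S|\leq k$. Call a group \emph{missed} if~$S$ is disjoint from the petal of one of its tuples~$\bar y$. In that case $S[\bar x]\cap C=S[\bar y]\in R$ for every tuple~$\bar x$ of the group. Thus
\begin{equation}\label{eq:missed}
S[\bar x]\in R_C\quad\text{for every tuple~$\bar x$ of a missed group.}
\end{equation}
Every group with $|C|<r-1$ is missed, since it has~$k+1$ disjoint petals. All arcs come from such groups, so by~\eqref{eq:missed} no arc leaves~$S$. A seed $Y\subseteq S$ therefore has $\cl(Y)\subseteq S$, and hence $|\cl(Y)|\leq k$. We conclude that
\begin{equation}\label{eq:seeds}
\text{every seed contained in~$S$ is contained in~$W$.}
\end{equation}
In particular,~$W$ contains every core variable that lies in~$S$.

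Now we check that $S\cap W$ satisfies a given constraint~$R(\bar x)$. If its group is missed, let $D=C\cup W[\bar x]$. No arc leaves~$W$, so~$D$ meets the hypothesis of Lemma~\ref{lm:cut}. With~\eqref{eq:missed} we get $S[\bar x]\cap D\in R$. This tuple equals $(S\cap W)[\bar x]$, because $S[\bar x]\cap C\subseteq W[\bar x]$.

If the group is not missed, then $|C|=r-1$, and each of its petals consists of one variable, which lies in~$S$. By~\eqref{eq:seeds}, all these petals are contained in~$W$. So every variable of~$\bar x$ that lies in~$S$ also lies in~$W$, and $(S\cap W)[\bar x]=S[\bar x]\in R$.
\end{proof}

Part~(b) of Theorem~\ref{th:main} follows.

\begin{theorem}\label{th:upper}
If~$\Gamma$ is mergeable, with arities at most~$d$, then \MOS{} has a polynomial kernelization with~$O(k^d)$ variables.
\end{theorem}

\begin{proof}
We may assume that~$k$ is at most the number of variables, and that $k\geq1$, since the case $k=0$ can be decided directly. Compute~$W$ by Theorem~\ref{th:support}, substitute~$0$ for all variables outside~$W$, and delete duplicate constraints. The solutions of the new formula are the solutions of~$\F$ contained in~$W$, so the new instance is equivalent to the old one. It has at most $|\Gamma|(|W|+1)^d$ constraints. Finally, remove the constant by Lemma~\ref{lm:zero}.
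\end{proof}

\section{Kernel Lower Bounds}\label{section:lower}

In this section,~$\Gamma$ is not zero-valid, not Horn, and not mergeable. Each of these three assumptions yields one gadget.

\begin{lemma}\label{lm:gadgets}
There are formulas $T(x)$, $P(p,q)$, and $B(p,q,x,y,z)$ over~$\Gamma$ with the following properties. The formula~$T$ may use the constant~$0$, and the other two may use~$0$ and~$1$.
\begin{enumerate}
\item $T(1)$ holds and $T(0)$ fails.
\item $P(1,0)$ and $P(0,1)$ hold, and $P(0,0)$ fails.
\item If $p\neq q$, then $B(p,q,0,0,0)$ and $B(p,q,1,p,q)$ hold, and $B(p,q,1,0,0)$ fails.
\end{enumerate}
\end{lemma}

\begin{proof}
For~$T$, take a relation that is not zero-valid and any tuple~$\tau$ in it. Put~$x$ in the positions of~$\tau$ and~$0$ elsewhere.

For~$P$, take a relation that contains tuples~$\mu$ and~$\nu$ but not $\mu\cap\nu$. Put~$1$ in $\mu\cap\nu$, put~$p$ in $\mu\setminus\nu$, put~$q$ in $\nu\setminus\mu$, and put~$0$ elsewhere.

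For~$B$, Proposition~\ref{prop:core} gives a relation $R\in\Gamma$, a set~$C$, and $\alpha,\gamma\in R_C$ with $\alpha\cap(C\cup\gamma)\notin R$. Define a constraint $Q(p,q,x,y,z)$ by filling the positions of~$R$ according to this table.
\[
\begin{array}{l|cccc}
 & \alpha\cap\gamma & \alpha\setminus\gamma & \gamma\setminus\alpha & \text{outside }\alpha\cup\gamma\\ \hline
\text{inside }C & 1 & p & q & 0\\
\text{outside }C & x & y & z & 0
\end{array}
\]
Some cells may contain no position, in which case~$Q$ simply does not depend on the corresponding variable. Five assignments are of interest.
\[
\begin{array}{c|c|c}
(p,q,x,y,z) & \text{resulting tuple} & Q\\ \hline
(1,0,1,1,0) & \alpha & \text{holds}\\
(0,1,1,0,1) & \gamma & \text{holds}\\
(1,0,0,0,0) & \alpha\cap C & \text{holds}\\
(0,1,0,0,0) & \gamma\cap C & \text{holds}\\
(1,0,1,0,0) & \alpha\cap(C\cup\gamma) & \text{fails}
\end{array}
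\]
Hence $B(p,q,x,y,z)=Q(p,q,x,y,z)\land Q(q,p,x,z,y)$ has the required properties.
\end{proof}

The formula~$B$ is the one that~\cite[Lemma~7]{KW} uses in its last case; here it serves in all cases. Think of~$x$ as a node of a binary tree with children~$y$ and~$z$, and of~$(p,q)$ as a switch. If $p\neq q$, then a true node must have a true child, and it is enough to make true the child to which the switch points. We will need no information about the gadgets beyond Lemma~\ref{lm:gadgets}.

We now recall the general tool. A \emph{polynomial equivalence relation} is an equivalence relation on strings that is decidable in polynomial time and divides the strings of length at most~$m$ into~$m^{O(1)}$ classes. An \emph{OR-cross-composition} of a language~$L$ into a parameterized problem~$\Q$ is an algorithm that receives strings $I_1,\dots,I_t$ from one class of a fixed such relation. In time polynomial in $\sum_i|I_i|$, it outputs an instance of~$\Q$ that is positive if and only if some~$I_i$ is in~$L$, and whose parameter is polynomially bounded in $\max_i|I_i|+\log t$.

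\begin{theorem}[\cite{BJK}, building on~\cite{BDFH,FS}]\label{th:cross}
If an $\mathrm{NP}$-hard language has an OR-cross-composition into~$\Q$, then~$\Q$ has no polynomial kernelization unless \collapse.
\end{theorem}

Our source problem is \textsc{Exact Cover by 3-Sets}, which is NP-complete~\cite[problem SP2]{GJ}.
\begin{quotation}
\noindent\textbf{Input:} An integer $n\geq1$ in unary and a family~$\A$ of $3$-element subsets of~$[3n]$.

\noindent\textbf{Task:} Determine whether at most~$n$ members of~$\A$ cover~$[3n]$.
\end{quotation}
Such a cover necessarily has exactly~$n$ sets and covers each element exactly once. We can now prove part~(c) of Theorem~\ref{th:main}.

\begin{theorem}\label{th:lower}
If~$\Gamma$ is not zero-valid, not Horn, and not mergeable, then \MOS{} is $\mathrm{NP}$-complete and has no polynomial kernelization unless \collapse.
\end{theorem}

\begin{proof}
We give an OR-cross-composition from \textsc{Exact Cover by 3-Sets}. Two instances are equivalent if they have the same~$n$. Malformed strings form one more class, which we map to a fixed negative instance. So let $\A_1,\dots,\A_t$ be families over~$[3n]$, and let~$h$ be the least integer with $2^h\geq\max\{t,(3n)^3\}$. By Lemma~\ref{lm:zero} we may use the constant~$0$. We create a variable~$u$ with the constraint~$T(u)$ and use it as the constant~$1$.

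\emph{Trees.} Create a variable~$a_i$ for each $i\in[t]$, and a variable~$b_{i,A}$ for each $A\in\A_i$. Build the following complete binary trees of depth~$h$, with nodes labelled by variables or by~$0$.
\begin{itemize}
\item One tree of \emph{type}~$0$, with root~$u$ and leaves $a_1,\dots,a_t$.
\item For each $e\in[3n]$ and $i\in[t]$, a tree of \emph{type}~$e$, with root~$a_i$ and one leaf~$b_{i,A}$ for each $A\in\A_i$ that contains~$e$.
\end{itemize}
Unused leaves are labelled~$0$. Each \emph{inner} node, meaning a node that is neither a root nor a leaf, gets its own new variable. A root-to-leaf path has~$h-1$ inner nodes. Let
\[
s=2+n+(3n+1)(h-1).
\]

\emph{Switches.} For every type $e\in\{0,\dots,3n\}$ and every depth $j\in\{0,\dots,h-1\}$, create~$s+1$ \emph{switches}. A switch is a pair~$(p,q)$ of new variables with the constraint~$P(p,q)$. For each of these switches, and each node~$x$ at depth~$j$ in a tree of type~$e$, add $B(p,q,x,y,z)$, where~$y$ and~$z$ are the left and right child of~$x$.

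This completes the formula~$\F$. Let $N=(3n+1)h(s+1)$ be the number of switches, and set
\[
k=N+s.
\]
Then $k=O(n^2h^2)$ with $h=O(\log(3n)+\log t)$, and the construction takes time polynomial in~$n+t$. It remains to show that~$(\F,k)$ is positive if and only if some~$\A_i$ is.

\emph{From a cover to a solution.} Suppose that~$n$ sets of~$\A_i$ cover~$[3n]$. Make~$u$, $a_i$, and the variables~$b_{i,A}$ of these sets true. For each type, exactly one tree now has a true root. This tree has exactly one true leaf, since the cover is exact, and the other trees of that type have no true leaf. Make the inner nodes on these $3n+1$ root-to-leaf paths true. So far,~$s$ variables are true.

Set all switches of type~$e$ and depth~$j$ to~$(1,0)$ if the path of type~$e$ turns left at depth~$j$, and to~$(0,1)$ otherwise. Leave all other variables false. The weight is $s+N=k$, and the constraints~$T$ and~$P$ hold. Every copy of~$B$ has $p\neq q$. It receives $(p,q,1,p,q)$ if its node is on one of the paths, and $(p,q,0,0,0)$ otherwise. Hence it holds as well.

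\emph{From a solution to a cover.} Take a solution of weight at most $N+s$. Each of the~$N$ switches contains a true variable. Hence at most~$s$ true variables lie outside the switches, and at most~$s$ switches contain two true variables. For every type and depth, therefore, one of the~$s+1$ switches has $p\neq q$. By Lemma~\ref{lm:gadgets}, in every tree each true node other than a leaf has a true child. So every tree with a true root contains a root-to-leaf path of true nodes.

Since~$u$ is true, the tree of type~$0$ contains such a path, and it ends in some~$a_i$. For every $e\in[3n]$, the tree of type~$e$ with root~$a_i$ then contains such a path, and it ends in some~$b_{i,A}$ with $e\in A$. Thus the sets $A\in\A_i$ for which~$b_{i,A}$ is true cover~$[3n]$. The variables~$u$ and~$a_i$ and the inner nodes of these $3n+1$ paths already account for $s-n$ true variables outside the switches. Hence the cover has at most~$n$ sets.

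Theorem~\ref{th:cross} now gives the lower bound. For $t=1$ the construction is a polynomial-time many-one reduction, so \MOS{} is NP-hard. It is clearly in~NP.
\end{proof}

\section{Conclusions}\label{section:conclusion}

Proposition~\ref{prop:easy} and Theorems~\ref{th:upper} and~\ref{th:lower} together prove Theorem~\ref{th:main}. Mergeability enters each half at a single point: the first rule in the proof of Lemma~\ref{lm:cut}, and the choice of~$\alpha$, $\gamma$, and~$C$ in Lemma~\ref{lm:gadgets}. Theorem~\ref{th:support} also shows that, for mergeable languages, all inclusion-minimal solutions of weight at most~$k$ lie in one efficiently computable set of~$O(k^d)$ variables.

A recent preprint of Fomin and Golovach~\cite[Theorem~3]{FG} shows that, for deterministic compositions and kernelizations, the consequence \collapse{} in Theorem~\ref{th:cross} can be strengthened to $\mathrm{NP}=\mathrm{coNP}$. Our composition is deterministic, so their result applies to Theorem~\ref{th:lower} directly.

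For $d$-\textsc{Hitting Set} with $d\geq2$, Abu-Khzam~\cite{AK} gave a kernel with~$O(k^{d-1})$ elements. We do not know whether~$O(k^{d-1})$ variables suffice for every mergeable language of arity~$d$.

\end{document}
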